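\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\Sh}{\mathsf{S}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\hk}{\hat\kappa}
\newcommand{\XX}{\mathcal{X}}

\title{Generating functions and asymptotics for $m$-convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A self-avoiding polygon on the square lattice is \emph{$m$-convex} if it is $2m$ steps longer than the boundary of its minimum bounding rectangle. The perimeter generating function of these polygons has been known only for $m\le2$. We prove that for every $m$ the anisotropic generating function is algebraic of degree two, that its denominator needs no irreducible factors beyond those found for $m=2$, and that the dominant factor has exponent exactly $m+2$. We then obtain two terms of the asymptotic number of $m$-convex polygons of half-perimeter $n$, uniformly for $m\le\gamma_0n$, where $\gamma_0<1$ is arbitrary. In particular, the leading term found by Enting, Guttmann, Richmond and Wormald for $m=o(n^{1/2})$ holds for $m=o(n^{2/3})$, and fails when $m$ is of order $n^{2/3}$.
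\end{abstract}

\section{Introduction}

Convex polygons are among the few families of self-avoiding polygons (SAPs) that can be counted exactly. Delest and Viennot \cite{DV} counted them by perimeter, and Lin and Chang \cite{LC} by horizontal and vertical perimeter. To interpolate between this family and all SAPs, Enting, Guttmann, Richmond and Wormald \cite{EGRW} introduced the concavity index $m$, which is half the excess of the perimeter over that of the minimum bounding rectangle. They proved that the number $p_{n,m}$ of polygons with perimeter $2n$ and index $m$ satisfies
\begin{equation}\label{EGRW}
p_{n,m}\sim\frac{2^{2n-m-7}n^{m+1}}{m!}\qquad\text{for } m=o(n^{1/2}),
\end{equation}
and they conjectured the next term in the same range.

Lin \cite{Lin} found the generating function for $m=1$, which supported the conjecture, and James and Guttmann \cite{JG} rederived it by inclusion-exclusion. James, Jensen and Guttmann \cite{JJG07,JJG08} solved the case $m=2$ by dividing the polygons into eight classes according to the positions of their indents. They asked how the form of the generating function depends on $m$, and what happens when $m$ is proportional to the perimeter. We know of no solution for any $m\ge3$, and of no sharp asymptotics beyond the range of \eqref{EGRW}.

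Here we answer both questions. As in Lin's method, we cut polygons along horizontal lines, but we do not classify indents. We attach labels to the cuts, and these make the concavity index additive. For fixed $m$ the pieces can then be summed by adding rows in the manner of Temperley and Bousquet-M\'elou \cite{MBM}, and by duplicating columns as in Rechnitzer's work \cite{R03}. The outcome resembles the theorem of Disanto, Duchi, Rinaldi and Schaeffer \cite{DDRS} on permutations with a fixed number of internal points.

For growing $m$ we give the concavity index a fugacity, which turns each side of the polygon into a pulled self-avoiding walk. Such walks have a renewal structure with a mass gap, as shown by Chayes and Chayes \cite{CC}, Ioffe \cite{Io}, Borgs, Chayes, King and Madras \cite{BCKM}, and Ioffe and Velenik \cite{IV}. We need a version for two walks that may each turn a corner, and we prove it by a coarse-graining argument in the same spirit. Pairs of bridges are also studied through their common renewals in \cite{New}, for walks without a force.

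Section~\ref{s_defs} fixes notation and section~\ref{s_results} states the results. Section~\ref{s_tech} sets up the factorisation, and section~\ref{s_gf} applies it for fixed $m$. Section~\ref{s_gap} proves the mass gap, from which section~\ref{s_asy} derives the dominant singularity and the asymptotics.

\section{Definitions and notation}\label{s_defs}

\begin{description}
\item[Generating functions:] Polygons are counted up to translation. In $\C_m(x,y)$, the generating function of $m$-convex polygons, $x$ and $y$ mark half the numbers of horizontal and vertical steps. We put $\C(x,y,q)=\sum_mq^m\C_m(x,y)$, $X=\sqrt x$ and $Y=\sqrt y$. As in \cite{JJG08},
\[
\Delta=1-2x-2y-2xy+x^2+y^2,
\]
and $u,v$ are the power series without constant term for which $x=u(1-v)$ and $y=v(1-u)$. Then $\sqrt\Delta=1-u-v$.

\item[Rows and columns:] These are the horizontal and vertical strips of unit width. A row or column that a polygon crosses $2j\ge2$ times contributes $j-1$ to its concavity index. A row is \emph{simple} if it is crossed exactly twice.

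\item[Walks and bridges:] All walks are self-avoiding, with steps N, S, E and W. The length of $\omega$ is $|\omega|$, and its \emph{rise} is its final height minus its initial height. A \emph{bridge} of height $\ell$ runs from height $0$ to height $\ell$ and has all vertices but the first at heights $1,\dots,\ell$. It is \emph{irreducible} if it is not a concatenation of two bridges.

\item[Overhangs:] A bridge will serve as either the right or the left boundary of a polygon. For a right bridge, the \emph{overhangs} $e$ and $e'$ are the amounts by which the largest abscissa exceeds the initial and the final abscissa. The \emph{turning point} is the last vertex of largest abscissa. The \emph{backward} steps are the S steps, the W steps before the turning point, and the E steps after it. Their number is
\begin{equation}\label{mdef}
m(\omega)=\tfrac12\,(|\omega|-\ell-e-e').
\end{equation}
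All definitions for left bridges are the mirror images of those for right bridges.
\end{description}

\section{Form of the solution}\label{s_results}

The denominator of $\C_2$ in \cite{JJG08} is built from $\Delta$ and the factors of
\[
Q=xy(1-x)(1-y)(1-x-y)\big((1-x)^2-y\big)\big((1-y)^2-x\big).
\]
Our first result is that no further factor ever appears.

\begin{thm}\label{t_gf}
There is a positive integer $c$ such that, for every $m\ge0$,
\[
\C_m(x,y)=\frac{A_m(x,y)}{Q^{c(m+1)}\,\Delta^{m+2}}+\frac{B_m(x,y)}{Q^{c(m+1)}\,\Delta^{m+3/2}}.
\]
Here $A_m,B_m\in\mathbb Q[x,y]$ have degree $O(m+1)$, and neither vanishes at $x=y=1/4$. Thus both exponents of $\Delta$ are exact.
\end{thm}

In the isotropic case, $\C_m(x,x)$ is therefore a rational function of $x$ and $\sqrt{1-4x}$ whose denominator involves only $x$, $1-x$, $1-2x$, $1-3x+x^2$ and $1-4x$. The second result allows $m$ to be any fraction of $n$.

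\begin{thm}\label{t_asy}
There are real-analytic functions $\alpha>0$, $\beta>0$ and $\Phi$ on $[0,1)$ with the following property. For each $\gamma_0<1$, uniformly for $0\le\gamma=m/n\le\gamma_0$,
\[
p_{n,m}=\frac{2^{2n-m}\,n^{m+1}}{m!}\;\alpha(\gamma)\,e^{n\Phi(\gamma)}\left(1-\frac{\beta(\gamma)}{\sqrt n}+O\Big(\frac1n\Big)\right).
\]
Moreover $\alpha(0)=2^{-7}$, $\beta(0)=4/\sqrt\pi$ and $\Phi(\gamma)=\frac7{48}\gamma^3+O(\gamma^4)$.
\end{thm}

The three functions are given in \eqref{functions} below. Expanding them at $\gamma=0$ gives the second term throughout the range of the conjecture in \cite{EGRW}, and locates the point at which \eqref{EGRW} breaks down.

\begin{cor}
For $m=O(n^{1/2})$,
\[
p_{n,m}=\frac{2^{2n-m-7}n^{m+1}}{m!}\left(1-\frac4{\sqrt{\pi n}}+O\Big(\frac{m+1}n\Big)\right).
\]
Formula \eqref{EGRW} holds for $m=o(n^{2/3})$. If $m\sim tn^{2/3}$ with $t>0$, then the ratio of its left side to its right side tends to $e^{7t^3/48}$.
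\end{cor}

\section{Enumeration techniques}\label{s_tech}

\subsection{Factorising a polygon}

Split a polygon at its leftmost lowest vertex and at its leftmost highest vertex. Orient both halves upwards, and prefix each with a dummy N step. This gives a left bridge $\omega^L$ and a right bridge $\omega^R$. By \eqref{mdef}, the concavity index is $m(\omega^L)+m(\omega^R)$.

Now choose some simple rows, called \emph{cut rows}, and cut both bridges just before they cross each of these. The polygon falls into \emph{factors}, each a pair of bridges of equal height. A factor starts by crossing its \emph{entry row} and stops just below its \emph{exit row}. We write $k$ and $k'$ for the widths of these rows. The entry row of the first factor is the dummy row, and the last factor has no exit row. In all other factors the two bridges are disjoint.

Different factors occupy different heights, so factors can be joined freely as long as their widths match. By planarity, the largest abscissa in a factor is attained on its right bridge, and the smallest on its left bridge.

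\subsection{Labelling the cuts}

Each cut row receives one label from each side, and we describe the one on the right. If $\omega^R$ crosses the row before its turning point, the label is $(+,\delta)$, where $\delta\ge0$ is the distance by which the earlier part of $\omega^R$ extends to the right of the crossing. Otherwise it is $(-,\delta)$, where $\delta$ is the same distance for the later part. The dummy row has label $(+,0)$, and the last factor is given the exit label $(-,0)$.

\begin{lem}\label{l_labels}
The entry label, the exit label and the overhangs $e,e'$ of each factor obey one of the following rules, which also define a number $o\ge0$:
\[
\begin{array}{llll}
\mathrm{(a)}&(+,\delta)\to(+,\delta'),& \delta'=\delta-o+e',& o=\min(\delta,e);\\
\mathrm{(b)}&(+,\delta)\to(-,\delta'),& e\ge\delta\ \text{ and }\ e'>\delta',& o=\delta+\delta';\\
\mathrm{(c)}&(-,\delta)\to(-,\delta'),& \delta=\delta'-o+e,& o=\min(\delta',e').
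\end{array}
\]
The condition $e'>\delta'$ is waived for the last factor. No other labelling obeys these rules. If $\omega_i$ are the right bridges of the factors, then
\begin{equation}\label{additive}
\sum_{\mathrm{(a)}}e'_i+\sum_{\mathrm{(c)}}e_i=\sum_io_i,\qquad m(\omega^R)=\sum_i\big(m(\omega_i)+o_i\big).
\end{equation}
\end{lem}

\begin{proof}
Rule (a) is the recursion for the distance by which the past extends beyond the current abscissa. Rule (c) is the same recursion for the future, read from the top. So in any labelling that obeys the rules, the numbers $\delta$ are the correct ones for the signs chosen. Exactly one factor follows rule (b), and its inequalities say precisely that it contains the turning point. This proves the first two claims.

Let $\delta,\delta'$ be the labels of that factor. Summing the recursions gives $\sum_{\mathrm{(a)}}e_i'=\sum_{\mathrm{(a)}}o_i+\delta$ and $\sum_{\mathrm{(c)}}e_i=\sum_{\mathrm{(c)}}o_i+\delta'$, and hence the first identity. Since $e_i-e_i'$ is the horizontal displacement of $\omega_i$,
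\[
\sum_i(e_i+e_i')=e(\omega^R)+e'(\omega^R)+2\sum_{\mathrm{(a)}}e_i'+2\sum_{\mathrm{(c)}}e_i .
\]
The second identity now follows from \eqref{mdef}.
\end{proof}

\subsection{Operators on the width}

We encode a row of width $k$ by $s^{k-1}$, and work in $\mathbb Q[s][[x,Y]]$. Put
\[
\partial_tF=\frac{F(s)-F(t)}{s-t},\qquad \partial=\partial_0,\qquad \Ex=(1-xs)^{-1},\qquad \Sh=(1-\partial)^{-1}.
\]
The operator $\Ex$ lengthens a row by any number of cells, each of weight $x$. The operator $\Sh$ shortens it by any number of cells, leaving at least one. Define the finite sets
\[
\mathcal Z=\{1,\ 1-y,\ 1+Y,\ 1-Y,\ 1-v\},\qquad
\Gamma=\Big\{x,\ y,\ z,\ \frac1z,\ \frac{z'}{zz'-x}\ :\ z,z'\in\mathcal Z\Big\}.
\]
The \emph{generators} are $s$, the elements of $\Gamma$, and the series $1/(z-xs)$ for $z\in\mathcal Z$. Let $V_r$ be the $\mathbb Q$-span of the products of at most $r$ generators. We call an operator \emph{elementary} if it is multiplication by a generator, or is one of $\partial$, $d/ds$ and $(z-\partial)^{-1}$ with $z\in\mathcal Z$.

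\begin{lem}\label{l_ops}
An elementary operator maps $V_r$ into $V_{r+4}$.
\end{lem}

\begin{proof}
Let $t=0$ or $t=1/z'$ with $z'\in\mathcal Z$. The value of a generator at $s=t$ is zero or lies in $\Gamma$. Also $\partial_t$ maps each generator into $V_3$, because
\[
\partial_t\frac1{z-xs}=\frac{x}{(z-xs)(z-xt)}.
\]
The rule $\partial_t(FG)=(\partial_tF)G+F(t)\,\partial_tG$ then gives $\partial_tV_r\subset V_{r+2}$, and $d/ds$ is handled in the same way. Finally $(z-\partial)^{-1}F=z^{-1}\partial_{1/z}(sF)$, as one checks on powers of $s$.
\end{proof}

\section{Derivation of the $m$-convex generating function}\label{s_gf}

In this section every simple row is a cut row. Each vertical step other than a dummy step has weight $Y$. A horizontal step has weight $x$ if the interior of the polygon lies directly above it, and weight $1$ otherwise. Half of the horizontal steps of a polygon are of the first kind, so these weights give $\C_m$.

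A factor is \emph{plain} if it is neither first nor last, has height one, and has the same labels at its entry and its exit. Every other factor is a \emph{junction}. We treat the two cases in turn.

\subsection{Case 1: runs of plain factors}

A bridge of height one is an N step followed by a horizontal segment. By Lemma~\ref{l_labels}, in a plain factor this segment runs any distance outwards if the label is $(+,0)$, runs any distance inwards if the label is $(-,0)$, and is empty if $\delta>0$. It contributes nothing to $m$.

The two bridges are disjoint exactly when the entry and exit rows overlap. So a plain factor acts as $yT$, where $T$ is one of $1,\Ex,\Sh,\Ex^2,\Sh^2,\Ex\Sh$, according to the labels. A run of such factors, possibly empty, acts as
\[
(1-yT)^{-1}=1+y\,(T^{-1}-y)^{-1}.
\]
In the six cases $T^{-1}-y$ equals, respectively,
\begin{gather*}
1-y,\qquad 1-y-xs,\qquad 1-y-\partial,\\
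\prod_\pm(1\pm Y-xs),\qquad \prod_\pm(1\pm Y-\partial),\qquad \frac{(1-v-\partial)(1-v-xs)}{1-v}.
\end{gather*}
For the last of these, note that $\partial(sF)=F$, so that $T^{-1}-y=1+x-y-\partial-xs$, and that $(1-v)+x/(1-v)=1+x-y$. Hence a run acts as a sum of products of boundedly many elementary operators.

\subsection{Case 2: junctions}

A junction is determined by the polyomino $J$ that consists of its entry row, its exit row and the rows between them. (We omit the entry row for the first factor and the exit row for the last.) Counting edges shows that the two bridges have $m(J)$ backward steps in all, where $m(J)$ is the concavity index of $J$. The overhangs on a given side are the numbers of columns of $J$ that lie beyond the entry row and beyond the exit row. The rules do not involve $e$ for the first factor, or $e'$ for the last.

On each side, let $\rho$ be $o+e'$, $o$ or $o+e$, according as rule (a), (b) or (c) applies. The $\rho+1$ outermost columns on that side suffice to verify the rule and to determine $o$ and $\rho$. Call $1+m(J)+\rho^L+\rho^R$ the \emph{size} of the junction.

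By \eqref{additive}, the sum of $m(J)+\rho^L+\rho^R$ over the junctions of an $m$-convex polygon is at most $2m$. If this quantity vanishes for some factor, then the factor has no non-simple row, and rules (a) and (c) leave its labels unchanged. Such a factor is plain unless it is first, is last, or contains a turning point. There are therefore at most $2m+4$ junctions, and \emph{their total size is at most $4m+4$}.

We next sort the junctions into families. Freeze the $\rho+1$ outermost columns on each side, and also the disconnected columns, of which there are at most $m(J)$. Among the other columns, replace each maximal group of adjacent equal columns by one starred column. The result, together with the labels, is the \emph{pattern} of the junction.

The rows strictly between the entry and the exit are not simple. So $J$ has at most $m(J)+2$ rows and at most $4m(J)+4$ vertical edges. Adjacent unequal columns are separated by a vertical edge, so the number of columns of a pattern is $O(\text{size})$.

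Conversely, give each starred column of a pattern any positive multiplicity. Repeating a connected column affects neither self-avoidance, nor $m(J)$, nor which rows are simple, and the outermost columns are untouched. So we obtain every junction with that pattern exactly once, and all of them contribute equally to $m$.

Let the junction with all multiplicities one have weight $x^ay^b$ and widths $k_0,k_0'$. These four integers are $O(\text{size})$. Let $i_1$, $i_2$, $i_3$ and $i_0$ count the starred columns that meet the entry row only, both rows, the exit row only, and neither row. An extra copy of a starred column has weight $1$ if it meets the entry row, and weight $x$ otherwise. The pattern therefore acts as
\begin{equation}\label{pattern}
\frac{x^ay^b}{(1-x)^{i_0}}\;\Ex^{i_3}\,s^{k_0'-1}\,\mathsf M_{i_2}\,\Sh^{i_1}\,\partial^{k_0-1}.
\end{equation}
Here $\mathsf M_i$ multiplies $s^j$ by the number of ways of sharing $j$ extra copies among $i$ columns, so that
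\[
\mathsf M_0=1-s\partial,\qquad \mathsf M_i=\frac1{(i-1)!}\Big(\frac d{ds}\Big)^{i-1}s^{i-1}\quad(i\ge1).
\]
For a first factor we take $k_0=1$ and apply \eqref{pattern} to the constant $1$. For a last factor we take $k_0'=1$, and the result is independent of $s$. In every case \eqref{pattern} is a $\mathbb Q$-linear combination of products of $O(\text{size})$ elementary operators.

\subsection{The $m$-convex generating function}

\begin{prop}\label{p_alg}
We have $\C_m=(P_m+P_m'\sqrt\Delta)/(Q\Delta)^{j}$, where $P_m,P_m'\in\mathbb Q[x,y]$, and where $j$ and the degrees of $P_m$ and $P'_m$ are $O(m+1)$.
\end{prop}

\begin{proof}
Labels are at most $m$ and the total size is at most $4m+4$, so only finitely many sequences of patterns occur in $m$-convex polygons. By Lemma~\ref{l_labels}, the polygons with a given sequence are obtained by choosing the multiplicities and the intervening runs freely, subject to matching widths. By Cases 1 and 2 and Lemma~\ref{l_ops}, $\C_m\in V_r$ with $r=O(m+1)$. Setting $s=0$, we see that $\C_m$ is a $\mathbb Q$-linear combination of products of $O(m+1)$ elements of $\Gamma$.

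It remains to examine the denominators in $\Gamma$, which we do in the ring $\mathbb Q[x,Y,\sqrt\Delta]$. Each $z\in\mathcal Z$ divides $x(1-y)$. If neither $z$ nor $z'$ is $1-v$, then $zz'-x$ divides one of
\[
1-x,\quad 1-x-y,\quad (1-x)^2-y,\quad (1-y)^2-x,\quad \Delta,\quad \Theta,
\]
where $\Theta(x,y)=(1-x-y)^2-y(1-y)^2$ arises from the pairs $\{1-y,\,1\pm Y\}$. If $z'=1-v$, then $zz'-x=(1-v)(z-u)$. In that case we use the facts that $1-u$ divides $y$, that $1-v-u=\sqrt\Delta$, and that
\[
1-y-u=(1-u)(1-v),\qquad (1+Y-u)(1-Y-u)=(1-u)\sqrt\Delta .
\]
So $(Q\Delta\Theta)^j\,\C_m$ is a polynomial in $x$, $Y$ and $\sqrt\Delta$ of degree $O(m+1)$, for some $j=O(m+1)$. Odd powers of $Y$ may be dropped, since $\C_m$ and $\sqrt\Delta$ are power series in $y$.

Thus $\C_m=F+F'\sqrt\Delta$ with $F,F'$ rational. This representation is unique, so $F$ and $F'$ are symmetric in $x$ and $y$. The polynomial $\Theta$ is irreducible, since its discriminant in $x$ is not a square. If it divided the reduced denominator of $F$ or $F'$, then so would $\Theta(y,x)$. But $\Theta(y,x)$ is cubic in $x$, while every irreducible factor of $Q\Delta\Theta$ is at most quadratic in $x$. So $\Theta$ cancels.
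\end{proof}

This proves Theorem~\ref{t_gf} except for the exponents of $\Delta$, which are found in section~\ref{s_order}.

\section{Prime factors and the mass gap}\label{s_gap}

\subsection{Regular rows}

To treat all $m$ at once, we make fewer cuts. A row other than the first is \emph{regular} for a right bridge if it is crossed once, and either the earlier part or the later part of the bridge does not extend to the right of the crossing. A pair of bridges of equal height is \emph{prime} if no row is regular for both.

Cut a polygon at all the rows that are regular for both of its bridges. These are the simple rows with $\delta=0$ on both sides. Rules (a), (b) and (c) now read $e'=0$, $e'>0$ and $e=0$, and $o$ is always zero.

Whenever these rules hold, a row inside a factor is regular for the whole bridge if and only if it is regular for the bridge of the factor. Under rule (b) this is because nothing earlier extends beyond the start of the factor, and nothing later extends beyond its end. Under rule (a) the factor ends at its largest abscissa, so in both senses regularity means that the row is crossed once and the earlier part of the factor does not extend beyond the crossing. Rule (c) is the reverse of (a).

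Polygons therefore correspond bijectively to sequences of prime factors that have matching widths and obey the rules. From now on a horizontal step has weight $X$, a vertical step has weight $Y$, and a backward step has an extra factor $q$. The product of the weights of the factors is then $y$ times the weight of the polygon in $\C(x,y,q)$.

For step weights $p=(p_N,p_S,p_E,p_W)$, let $W_p(\omega)$ be the product of the weights of the steps of $\omega$. Let $\chi(p)$ and $I(p)$ be the total weights of all walks and of irreducible bridges. The weight of $n$-step walks is submultiplicative in $n$, so $\chi(p)<\infty$ exactly when this weight is below $1$ for some $n$. Hence $\{\chi<\infty\}$ is open in $[0,\infty)^4$.

Let $a(q)$ be the radius of convergence of $\chi(a,qa,a,qa)$ as a series in $a$. Until section~\ref{s_order} we fix $q_0\in[0,1)$ and write
\[
a=a(q_0),\qquad p_0=(a,q_0a,a,q_0a),\qquad W=W_{p_0}.
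\]
By openness, $\chi(p_0)=\infty$. The aim of this section is the following mass gap.

\begin{prop}\label{p_gap}
For some $\varepsilon_0>0$, the total weight of all prime pairs of bridges is finite at $X=Y=a+\varepsilon_0$, $q=q_0+\varepsilon_0$. Here each bridge is taken up to translation, and the two are not required to avoid each other.
\end{prop}

\subsection{Weighted walks}

Let $g_\ell$ be the total $W$-weight of walks of rise $\ell$, and $b_\ell$ that of bridges of height $\ell$, with $b_0=1$. The \emph{setback} $d(\omega)$ is the largest of three distances: how far $\omega$ goes below its start, how far it goes to the left of its start, and how far it goes to the right of its end.

We shall use Kesten's identity \cite{Ke}, which states that $I(1/\mu,1/\mu,1/\mu,1/\mu)=1$, where $\mu$ is the connective constant. It is applied to pulled walks in a similar way in \cite{Be}.

\begin{lem}\label{l_walks}
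There are constants $\varepsilon>0$, $\Lambda\ge1$, $C\ge1$, and weights $p^*$ with $\chi(p^*)<\infty$, such that:
\begin{enumerate}
\item[(i)] $e^{\varepsilon|\omega|}W_p(\omega)\le\Lambda^{\mathrm{rise}(\omega)}W_{p^*}(\omega)$ for all $\omega$ and all $p$ near $p_0$;
\item[(ii)] $1/g_0\le b_\ell\le1$ for all $\ell\ge0$, and $I(p_0)=1$;
\item[(iii)] $\sum_{\mathrm{rise}(\omega)=\ell}W(\omega)e^{\varepsilon d(\omega)}\le C$ for all $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Bridges have total weight $\sum_{j\ge1}I^j$, so monotone convergence gives $I(p_0)\le1$. We also use the following decomposition. Cut a walk of rise $\ell>0$ at its last visit to height $0$, and then at its next visit to height $\ell$. This gives a walk of rise $0$, a bridge, and another walk of rise $0$.

(i) Put $\bar a=a\sqrt{q_0}$. We claim that $\chi(a,q_0a,\bar a,\bar a)<\infty$. This is clear if $q_0=0$, so let $q_0>0$. Pairing each bridge with its mirror image, and comparing arithmetic and geometric means, gives
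\[
I(\bar a,\bar a,\bar a,\bar a)\le I(a,q_0a,\bar a,\bar a)<I(p_0)\le1 .
\]
By Kesten's identity $\bar a<1/\mu$, so $\chi(\bar a,\bar a,\bar a,\bar a)<\infty$. This number bounds the weight under $(a,q_0a,\bar a,\bar a)$ of the walks of non-positive rise. Bridges have finite total weight too, because $I(a,q_0a,\bar a,\bar a)<1$. The decomposition proves the claim.

By symmetry $\chi(\bar a,\bar a,a,q_0a)<\infty$. Choose $p^*$ strictly larger than this vector in every coordinate, with $p_N^*=p_S^*$ and $\chi(p^*)<\infty$. Since $(p_N^*)^2>q_0a^2$, there is $\Lambda\ge1$ with $a<\Lambda p_N^*$ and $q_0a<p_N^*/\Lambda$. For small $\varepsilon$, (i) now holds step by step.

(ii) By (i), $\sum_{\ell\le0}g_\ell<\infty$. Since $I(p_0)\le1$, the renewal equation gives $b_\ell\le1$. The decomposition gives $g_\ell\le g_0^2b_\ell$ for $\ell>0$, so $g_\ell$ is bounded.

Let $f_\ell$ be the weight of the walks that first reach height $\ell>0$ at their last step. Then $f_{\ell+\ell'}\le f_\ell f_{\ell'}$, $g_\ell\le g_0f_\ell$ and $f_\ell\le g_0b_\ell$. If some $f_\ell$ were below $1$, then $\chi(p_0)$ would be finite. So $f_\ell\ge1$ and $b_\ell\ge1/g_0$. In particular $\sum b_\ell=\infty$, which forces $I(p_0)=1$.

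(iii) Cut $\omega$ at a vertex where its setback is attained. One part has length at least $d(\omega)$, and has non-positive displacement in one of the two coordinates. By (i) and its reflection in the diagonal, $\sum We^{\varepsilon|\cdot|}$ over such parts is finite. The rise of the other part is then prescribed, so it contributes at most $\sup_jg_j$.
\end{proof}

\subsection{Good slabs}

Let $M$ and $R$ be positive integers. A \emph{slab walk} is a walk from height $0$ that first reaches height $R$ at its last step. A pair of slab walks is \emph{good} if there is a row between heights $0$ and $R/2$ that each walk crosses exactly once, in such a way that:
\begin{itemize}
\item the earlier part of the walk lies weakly to the left of the crossing, and the later part lies weakly to its right;
\item both ends of the walk are at horizontal distance at least $M$ from the crossing.
\end{itemize}
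Otherwise the pair is \emph{bad}.

\begin{lem}\label{l_bad}
For fixed $M$, the total $W$-weight of bad pairs tends to $0$ as $R\to\infty$.
\end{lem}

\begin{proof}
By Lemma~\ref{l_walks}(ii), $W$ is a probability distribution on irreducible bridges. Concatenate independent samples to form an infinite walk, and call the heights at which the samples end \emph{renewals}. A given bridge $\omega$ is the part of this walk up to a renewal with probability $W(\omega)$.

Suppose the walk goes $j$ units to the left of its start, and stop it at the next renewal. The resulting bridge can be extended to any greater height with total weight at least $1/g_0$. By Lemma~\ref{l_walks}(iii), the event therefore has probability at most $g_0Ce^{-\varepsilon j}$. Fix $j\ge M$ for which this is below $1$.

Take two independent copies of the walk. Their common renewals form a renewal process, which is recurrent because $\sum b_\ell^2=\infty$. So the pair of walks is made of independent, identically distributed double pieces, and we extend this sequence in both directions. Call a boundary between consecutive pieces a \emph{node} if, in both walks, the past lies weakly to its left, the future lies weakly to its right, and each of the two adjacent pieces is an N step followed by $j$ E steps. (Compare the diamond points of \cite{DCH}.)

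The law of a piece is unchanged if the part after the first step is given a half-turn and reversed. So the past obeys the same estimate as the future, and a given boundary is a node with positive probability. By the ergodic theorem there are almost surely infinitely many nodes in the future. Both abscissae increase by at least $j$ from one node to the next.

A slab walk is a walk of rise $0$ followed by a bridge of height $R$. Walks of rise $0$ have finite total weight, so by dominated convergence we may fix them in both members of the pair. The weight of the bad continuations is then at most the probability that $R$ is a common renewal and the resulting pair is bad. Almost surely, the row just above a sufficiently distant node makes the pair good for all large $R$. So this probability tends to $0$.
\end{proof}

\subsection{Proof of Proposition~\ref{p_gap}}

Put $H=C^2+2$, and choose $M$ with $H^{2/M}\le e^{\varepsilon/2}$. Consider the sum over pairs of slab walks
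\[
\Sigma(p)=\sum_{\pi,\pi'}W_p(\pi)W_p(\pi')\,e^{\varepsilon(d(\pi)+d(\pi'))/2}\,H^{\mathbf 1[(\pi,\pi')\text{ is bad}]}.
\]
By Lemma~\ref{l_walks}(iii) and the Cauchy--Schwarz inequality, $\Sigma(p_0)$ is at most $C^2$ plus $HC$ times the square root of the weight of the bad pairs. By Lemma~\ref{l_bad} we can fix $R\ge2M$ with $\Sigma(p_0)<C^2+1$. By Lemma~\ref{l_walks}(i), $\Sigma$ is continuous at $p_0$. So $\Sigma(p)\le H-1$ for $p=(Y,qY,X,qX)$ with the values of $X,Y,q$ in the proposition, if $\varepsilon_0$ is small.

Take a prime pair of height $\ell$, reflected so that both are right bridges, and let $N=\lfloor\ell/R\rfloor$. Cut each bridge at its first visits to the heights $R,2R,\dots,NR$. This divides the pair into $N+1$ slabs, each containing one piece of each bridge. Call the last slab and the slabs of the two turning points \emph{exceptional}, and for their pieces redefine $d$ to be the length.

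In the other slabs, reflect each piece that comes after the turning point of its bridge. Every piece there is then a slab walk with weight $W_p$. In a good slab, the distinguished row is regular for both bridges unless one of the following happens in one of them.
\begin{enumerate}
\item \emph{A later piece descends across the row.} The row is in the lower half of its slab. So a piece with setback $d$ can do this to at most $2d/R\le d/M$ slabs.

\item \emph{The piece precedes the turning point, and an earlier piece extends to the right of the crossing.} Let $\delta_i$ be the distance by which the past extends to the right of the start of piece $i$, and let $d_i$ be the setback of that piece. We always have $\delta_{i+1}\le\delta_i+d_i$. In the present case $\delta_i>M$ and the piece advances by at least $M$, so $\delta_{i+1}\le\delta_i-M+d_i$. The number of such slabs is therefore at most $M^{-1}\sum d_i$, summed over the pieces before the turning point.

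\item \emph{The piece follows the turning point, and a later piece extends beyond the crossing.} This is the time reversal of the previous case. The same bound holds, with the sum taken over the pieces after the turning point.
\end{enumerate}
As the pair is prime, one of these happens in every good slab. Hence
\[
N-2\le\#\{\text{bad slabs}\}+\frac2M\sum_{\text{pieces}}d,
\qquad\text{and so}\qquad
1\le H^{2-N}\,H^{\#\{\text{bad slabs}\}}\prod_{\text{pieces}}e^{\varepsilon d/2}.
\]
Multiply by the weight of the pair and sum, ignoring the avoidance between different pieces. There are at most $(N+1)^2$ choices for the exceptional slabs. Each of their pieces consists of at most two walks of total rise at most $R$, so it contributes at most $\Lambda^R\chi(p^*)^2$ by Lemma~\ref{l_walks}(i). Every other slab contributes at most $\Sigma(p)$. The total is bounded by a constant times $\sum_N(N+1)^2(1-1/H)^N$, which is finite. \qed

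\section{Derivation of the asymptotics}\label{s_asy}

\subsection{Transfer operators}

The \emph{phase} $\sigma\in\{++,+-,-+,--\}$ of a regular row is the pair of signs of its labels. Let $K_\sigma(k',k)$ be the weight of the prime factors from width $k$ to width $k'$ that stay in phase $\sigma$. Let $T_{\sigma'\sigma}(k',k)$ be the weight of those that pass from $\sigma$ to $\sigma'$. The first and last factors give vectors $\phi_\sigma$ and $\psi_\sigma$, and the polygons with no regular row give a scalar $c_0$. Then
\begin{equation}\label{transfer}
y\,\C=c_0+\sum\big\langle\psi_{\sigma_r},\,(1-K_{\sigma_r})^{-1}T_{\sigma_r\sigma_{r-1}}\cdots T_{\sigma_2\sigma_1}(1-K_{\sigma_1})^{-1}\phi_{\sigma_1}\big\rangle .
\end{equation}
The pairing is $\langle g,f\rangle=\sum_{k\ge1}g(k)f(k)$. The sum is over the sequences of distinct phases in which signs change only from $+$ to $-$.

Each matrix $K$ or $T$ has entries $\kappa(k'-k)-\kappa^\times(k',k)$. Here $\kappa(j)$ is the weight of all prime pairs that obey the relevant rules and increase the width by $j$, and $\kappa^\times$ is the weight of those that intersect when started $k$ apart. An intersecting pair has total length at least $\max(k,k')$. So by Proposition~\ref{p_gap}, for some $\eta>0$,
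\begin{equation}\label{decay}
\kappa(j)=O(e^{-3\eta|j|}),\qquad \kappa^\times(k',k)=O(e^{-3\eta(k+k')}),\qquad \phi(k),\psi(k)=O(e^{-3\eta k}).
\end{equation}
These bounds hold uniformly on a complex neighbourhood of $\{|X|,|Y|\le a,\ |q|\le q_0\}$, on which $c_0$ and all the entries are analytic. We write $\hk(s)=\sum_j\kappa(j)s^j$, and call $X=Y=a$, $q=q_0$ the \emph{critical point}.

Turning a factor upside down exchanges $e$ with $e'$ and $k$ with $k'$. Together with reflection in a vertical line, this shows that $K_{--}$ is the transpose of $K_{++}$, that $K_{-+}=K_{+-}$, and that $\kappa_{+-}$ is even. Also $\kappa_{++}$ is supported on $j\ge0$.

Let $t_\ell$ be the weight of the right bridges of height $\ell$ with $e'=0$, which equals the weight of those with $e=0$. Decomposing pairs of such bridges into prime pairs gives $\sum_{\ell\ge0}t_\ell^2=1/(1-\hk_\sigma(1))$ for each $\sigma$. So
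\[
D=1-\hk_\sigma(1)
\]
is \emph{the same series in all four phases}. We claim that $D=0$ at the critical point. For $X=Y<a$ and $q=q_0$ the sum $\sum t_\ell$ converges, so $D>0$ there. At the critical point, Lemma~\ref{l_walks} provides a $j$ such that the bridges of height $\ell$ and setback at most $j$ have weight at least $1/(2g_0)$, for every $\ell$. Appending an N step and $j$ E steps to them shows that $t_\ell$ is bounded below, and the claim follows.

Thus each $\kappa_\sigma$ is a probability distribution at the critical point. Since $D$ is strictly decreasing in $x$, the implicit function theorem also shows that
\begin{equation}\label{Ldef}
L(q)=-2\log a(q),\qquad\text{which solves}\quad D(e^{-L},e^{-L},q)=0,
\end{equation}
is analytic on $[0,1)$.

\subsection{The dominant singularity}

\begin{prop}\label{p_sing}
Near the critical point, $\C(x,y,q)=\mathcal A\,D^{-2}-\mathcal B\,D^{-3/2}$, where $\mathcal A$ and $\mathcal B$ are analytic in $(x,y,q)$ and positive at that point. The series $\C(x,x,q)$ continues analytically to every other point with $|x|=a^2$ and $|q|=q_0$.
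\end{prop}

\begin{proof}
We use Krein's theorem \cite[chapter I]{GF}. It states that a Toeplitz matrix on $\ell^1(\mathbb N)$, whose symbol has summable coefficients and no zero on the unit circle, is a Fredholm operator of index minus the winding number of the symbol. By \eqref{decay}, $\kappa^\times$ is a compact perturbation and does not change the index. In the first step, $K$ denotes $K_{++}$ or $K_{+-}$.

\medskip\noindent\emph{Step 1: inverting $1-K$.} At the critical point, a bounded vector $f$ with $|f|\le K|f|$ is zero. Indeed, the row sums of $K^i$ are at most the probability that a random walk with steps $-j$, where $j$ has law $\kappa$, stays positive for $i$ steps. This tends to $0$, since the walk either has negative drift or is symmetric and non-degenerate.

Let $\XX$ be the space of vectors with $\sum_k|h(k)|e^{\eta k}<\infty$, and put $\ee_\lambda(k)=\lambda^k$. By \eqref{decay}, for $\lambda$ near $1$,
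\begin{equation}\label{eigen}
K\ee_\lambda=\hk(1/\lambda)\,\ee_\lambda+r_\lambda,
\end{equation}
where $r_\lambda\in\XX$ is analytic in $\lambda$ and the parameters. The same holds for each $T$. Define
\[
\Psi_\lambda:\mathbb C\oplus\XX\to\XX,\qquad \Psi_\lambda(c,h)=-c\,r_\lambda+(1-K)h .
\]
If $\hk(1/\lambda)=1$, then $\Psi_\lambda(c,h)=(1-K)(c\,\ee_\lambda+h)$.

At the critical point $\kappa(0)$ and $\kappa(1)$ are positive. After decreasing $\eta$, the only zero of $1-\hk$ in $e^{-\eta}\le|s|\le e^\eta$ is therefore $s=1$. In phase $++$ this zero is simple, and $1-\hk$ has no zero or pole in the open unit disc. In phase $+-$ it is double, and $\hk(s)=\hk(1/s)$. In both cases $1-\hk$ has winding number $1$ on $|s|=e^\eta$.

So $1-K$ has index $-1$ on $\XX$, and $\Psi_1$ has index $0$. It is injective by the first paragraph of this step, and hence invertible. It follows that $\Psi_\lambda^{-1}$ exists and is analytic for $\lambda$ near $1$ and parameters near the critical point.

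\medskip\noindent\emph{Step 2: the phases $++$ and $--$.} Take real parameters near the critical point with $q\ge0$ and $D>0$. Then $K$ has norm at most $1-D$ on $\ell^1$. Let $\nu$ be the root of $\hk_{++}(1/\nu)=1$ near $1$. It is analytic in the parameters, and
\[
1-\nu=D/\bar\kappa+O(D^2),\qquad\text{where }\bar\kappa=\hk_{++}'(1)>0.
\]
By Step 1, $(1-K_{++})^{-1}\phi_{++}=c\,\ee_\nu+h$, with $c$ and $h\in\XX$ analytic.

We claim that $c>0$ at the critical point. By monotone convergence, $\sum_iK_{++}^i\phi_{++}=c\,\ee_1+h$ there, so it is enough to show that the entries of this vector have infinite sum. Now $K_{++}$ describes a non-decreasing random walk that is killed at $k$ with probability $O(e^{-3\eta k})$. Its expected number of visits to each site is at most $1/(1-\kappa_{++}(0))$. So, started from a large $k$, it survives forever with positive probability. Since $\phi_{++}(k)>0$ for every $k$, the claim follows.

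In \eqref{transfer} we move $(1-K_{--})^{-1}$ onto $\psi_{--}$ by transposition, and the same argument applies to it. By \eqref{eigen}, each $T$ and its transpose preserve the form $c\,\ee_\nu+h$, and at the critical point they multiply $c$ by a positive number. Every term of the sum in \eqref{transfer} is therefore either $\langle g,f\rangle$ or $\langle g,(1-K_{+-})^{-1}f\rangle$, with
\[
f=c\,\ee_\nu+h,\qquad g=c'\ee_\nu+h'
\]
and analytic $c,c',h,h'$. At the critical point $cc'\ge0$, with strict inequality for the sequence of phases $++,+-,--$. A term $\langle g,f\rangle$ is an analytic function divided by $D$.

\medskip\noindent\emph{Step 3: the mixed phase.} Use $(\zeta,X,q)$ as coordinates, where $\zeta=\sqrt D$. Since $\kappa_{+-}$ is even,
\[
\hk_{+-}(e^\theta)=1-D+\tfrac12\varsigma^2\theta^2+O(\theta^4)\qquad\text{with }\varsigma>0.
\]
So $\hk_{+-}(1/\lambda)=1$ has a root $\lambda=1-\sqrt2\,\zeta/\varsigma+O(\zeta^2)$ that is analytic in these coordinates. Also $D_1=1-\hk_{+-}(1/\nu)$ equals $D(1+O(D))$. Using \eqref{eigen}, one checks that
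\[
(1-K_{+-})^{-1}f=\frac{c\,\ee_\nu+c_1\ee_\lambda+h_1}{D_1},\qquad\text{where }(c_1,h_1)=\Psi_\lambda^{-1}(D_1h+c\,r_\nu).
\]
When $\zeta=0$ we have $\lambda=\nu=1$ and $D_1=0$, so that $(c_1,h_1)=(-c,0)$. Pairing with $g$ gives
\begin{align*}
\langle g,(1-K_{+-})^{-1}f\rangle
&=\frac1{D_1}\left(\frac{cc'\nu^2}{1-\nu^2}+\frac{c_1c'\nu\lambda}{1-\nu\lambda}+\text{analytic}\right)\\
&=cc'\left(\frac{\bar\kappa}{2\zeta^4}-\frac{\varsigma}{\sqrt2\,\zeta^3}\right)+\frac{\text{analytic}}{\zeta^2}.
\end{align*}
The functions $c,c',\bar\kappa,\varsigma$ are even in $\zeta$. Summing the terms, and separating even and odd powers of $\zeta$, gives the first assertion for real parameters. It extends to complex parameters by analytic continuation.

\medskip\noindent\emph{Step 4: the other boundary points.} Let $X=Y$, $|X|=a$, $|q|=q_0$ and $|s|=1$. Then $|\hk(s)|\le1$, and $\hk(s)=1$ only if every term of the series is non-negative. Suppose this is so. The terms $X^2$ and $X^3s$ give $x=a^2$ and $Xs>0$. Every term is invariant under $(X,s)\mapsto(-X,-s)$, so we may take $X>0$ and $s=1$. A prime pair with one backward step then gives $q=q_0$.

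At every other point, therefore, $1-\hk$ has non-negative real part and no zero on the unit circle. So $1-K$ has index $0$ on $\ell^1$. It is injective by Step 1, since its critical counterpart dominates $|K|$ entry by entry. Hence $1-K_{++}$ and $1-K_{+-}$ are invertible on $\ell^1$ near that point. With the phase $--$ again treated by transposition, \eqref{transfer} provides the continuation.
\end{proof}

\subsection{The exponents of $\Delta$}\label{s_order}

We can now complete the proof of Theorem~\ref{t_gf}. Take $q_0=0$, so that the critical point is $x=y=1/4$. The prime pairs in phase $++$ with no backward step have height one, so
\[
D(x,y,0)=1-\frac y{(1-X)^2}=\frac{\Delta}{(1-X)^2\big((1+X)^2-y\big)}.
\]
Moreover $\partial D/\partial q<0$. Extracting the coefficient of $q^m$ in Proposition~\ref{p_sing} gives
\[
\C_m=\mathcal A_m\Delta^{-m-2}-\mathcal B_m\Delta^{-m-3/2},
\]
with $\mathcal A_m$ and $\mathcal B_m$ analytic near $(1/4,1/4)$. At that point they are positive multiples of $\mathcal A\,(-\partial D/\partial q)^m$ and $\mathcal B\,(-\partial D/\partial q)^m$, and so are non-zero.

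Since $\sqrt\Delta$ is not meromorphic there, these two terms are the rational and irrational parts in Proposition~\ref{p_alg}. As $\Delta$ is irreducible and $Q(1/4,1/4)\ne0$, the theorem follows. \qed

\subsection{The critical curve}

\begin{lem}\label{l_curve}
We have
\[
L(q)=\log4+\frac q2+\frac{7q^3}{384}+O(q^4).
\]
The function $qL'(q)$ has positive derivative on $[0,1)$, and maps this interval onto itself.
\end{lem}

\begin{proof}
Give N and E steps the weight $1/\xi$, W steps the weight $r/\xi$, and S steps the weight $r'/\xi$. Apply Lemma~\ref{l_walks}(i) with $q_0=0$. An irreducible bridge with $i$ S steps has height at most $i+1$, so $I$ is analytic near $(\xi,r,r')=(2,0,0)$. Walks of non-positive rise have finite total weight near this point, so there $\chi<\infty$ if and only if $I<1$. The solution $\xi(r,r')$ of $I=1$ is thus analytic. It is also symmetric in $r$ and $r'$, because $\chi$ is.

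An irreducible bridge with no S step has height one. An irreducible bridge with one S step has vertical steps N, N, S, N, each followed by a horizontal segment. It is self-avoiding exactly when the second and third segments are non-empty and have the same direction, the first segment is shorter than the second if it runs the opposite way, and the fourth is shorter than the third if it runs the opposite way. Summing over the segments gives
\[
I=\frac1{\xi-1}+\frac r{\xi(\xi-r)}+\frac{r'}{\xi^4}\,(J_1^2+J_2^2)+O(r'^2),
\]
where
\[
J_1=\frac1{\xi-1}\Big(\frac\xi{\xi-1}+\frac r{\xi^2-r}\Big),\qquad
J_2=\frac r{\xi-r}\Big(\frac\xi{\xi-r}+\frac r{\xi^2-r}\Big).
\]
Solving $I=1$, we find
\[
\xi=2+\frac r4+\frac{r^2}8+\frac{11r^3}{256}+O(r^4)+r'\Big(\frac14-\frac{3r}{16}-\frac{r^2}{32}+O(r^3)\Big)+O(r'^2).
\]
Symmetry supplies the remaining terms of degree at most three. So $\xi(q,q)=2+q/2+q^2/16+3q^3/128+O(q^4)$, and the expansion of $L=2\log\xi(q,q)$ follows.

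For $q>0$, equation \eqref{Ldef} says that $e^{-Lh}q^{i}$ is a probability distribution on the prime pairs in phase $++$, where $h$ is half the length of the pair and $i$ is its number of backward steps. Differentiating twice with respect to $\log q$ gives
\[
qL'=\frac{\mathbb E\,i}{\mathbb E\,h},\qquad q\,(qL')'=\frac{\mathbb E\,(i-qL'h)^2}{\mathbb E\,h}.
\]
The last quantity is positive, because $i/h$ is not constant. At $q=0$ the derivative of $qL'$ is $1/2$.

Finally put $q=e^{-2t}$, and let
\[
F(t)=\lim_{n\to\infty}\frac1n\log\sum_{|\omega|=n}e^{t(z_1+z_2)},
\]
where $(z_1,z_2)$ is the displacement of $\omega$. Then $L=2F(t)-2t$, and so $qL'=1-F'(t)$. Duminil-Copin and Hammond \cite{DCH} proved that for each $w>0$ there is $\epsilon>0$ such that, for all $n$, a proportion at most $e^{-\epsilon n}$ of the $n$-step walks reach Euclidean distance $wn$ from their start. Hence $F(t)\le F(0)+\max(\sqrt2\,wt,\,t-\epsilon)$ for $t>0$. As $F$ is even and convex, and $w$ is arbitrary, $F'(t)\to0$ as $t\downarrow0$. Thus $qL'\to1$ as $q\uparrow1$.
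\end{proof}

\subsection{Proof of Theorem~\ref{t_asy}}

Apply singularity analysis \cite[chapter VI]{FS} to Proposition~\ref{p_sing}. Uniformly in a complex neighbourhood of any $q_0\in[0,1)$, it gives
\begin{equation}\label{fn}
\sum_mp_{n,m}q^m=e^{nL(q)}\big(G_1(q)\,n-G_2(q)\sqrt n+O(1)\big),
\end{equation}
where $G_1$ and $G_2$ are analytic, and positive on $[0,1)$. For $\tau$ near $q_0>0$, the second part of the proposition shows that on the rest of the circle $|q|=\tau$ the left side is exponentially smaller than $e^{nL(\tau)}$.

For $m=0$ the required formula is \eqref{fn} at $q=0$. For $m\ge1$, use Lemma~\ref{l_curve} to define $\tau$ by $\tau L'(\tau)=\gamma$. It is an analytic function of $\gamma\in[0,1)$. We apply Cauchy's formula on the circle $q=\tau e^{i\theta}$. After removing a factor $e^{nL(\tau)}\tau^{-m}$, the terms $G=G_1,G_2$ contribute
\begin{equation}\label{laplace}
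\frac1{2\pi}\int G(\tau e^{i\theta})\exp\left(m\,\frac{L(\tau e^{i\theta})-L(\tau)}{\tau L'(\tau)}-im\theta\right)d\theta
=\frac{m^me^{-m}}{m!}\,\frac{G(\tau)\,(1+E)}{\sqrt{1+\tau L''(\tau)/L'(\tau)}}.
\end{equation}
Laplace's method and Stirling's formula give $E=O(1/m)$. If $\gamma$ is bounded away from $0$, we integrate over a small arc around $\theta=0$, and this error is $O(1/n)$.

If $\gamma$ is small, then \eqref{fn} holds on the whole circle, and we integrate over $|\theta|\le\pi$. The exponent in \eqref{laplace} is $m(e^{i\theta}-1-i\theta+O(\tau\theta^2))$, and it is analytic in $\tau$. So $E$ is analytic in $\tau$, and $E=O(1/m)$ uniformly for complex $\tau$ in a fixed disc around $0$. At $\tau=0$ the integral is exactly $G(0)m^me^{-m}/m!$, so $E$ vanishes there. Schwarz's lemma gives $E=O(|\tau|/m)$, which is again $O(1/n)$.

In both ranges the modulus of the exponential is at most $e^{-c_2m\theta^2}$ for some $c_2>0$. The remainder in \eqref{fn} therefore contributes $O(m^{-1/2})$ to the integral, which is a relative error $O(1/n)$. Since $m/\tau=nL'(\tau)$, we obtain the formula of the theorem with
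\begin{equation}\label{functions}
\begin{gathered}
\alpha(\gamma)=\frac{G_1(\tau)}{\sqrt{1+\tau L''(\tau)/L'(\tau)}},\qquad
\beta(\gamma)=\frac{G_2(\tau)}{G_1(\tau)},\\
\Phi(\gamma)=L(\tau)-\log4+\gamma\log\big(2L'(\tau)\big)-\gamma .
\end{gathered}
\end{equation}
The formula $p_{n+4,0}=(2n+11)4^n-4(2n+1)\binom{2n}n$ of Delest and Viennot \cite{DV} gives $\alpha(0)=2^{-7}$ and $\beta(0)=4/\sqrt\pi$. Lemma~\ref{l_curve} gives $\tau=2\gamma+O(\gamma^3)$ and $\Phi=\frac7{384}\tau^3+O(\tau^4)=\frac7{48}\gamma^3+O(\gamma^4)$. \qed

\medskip
The vanishing of $L''(0)$, which is responsible for the threshold $n^{2/3}$, can be checked against the known solutions. Given $\C_0$ and $\C_1$, it predicts that $(1-4x)^4$ times the rational part of $\C_2(x,x)$ has logarithmic derivative $310/9$ at $x=1/4$. The isotropic formula in \cite{JJG08} gives this value.

\section{Summary and outlook}

Labelling the simple rows of a polygon makes its concavity index additive. For fixed $m$, this reduces the enumeration to a finite sum of products of $O(m+1)$ elementary operators. As a result, every $\C_m$ lies in the same quadratic field as the generating function of convex polygons, and the list of denominator factors is complete at $m=2$. By contrast, the anisotropic generating function of all SAPs is not D-finite \cite{R06}. The cyclotomic factors responsible for that come from repeating disconnected columns, which raises $m$ each time.

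A fugacity $q<1$ for the concavity index moves the dominant singularity but does not change its exponents. This yields the number of polygons whenever $m$ is at most a fixed fraction $\gamma_0<1$ of the half-perimeter.

Two questions remain open. Our bound on the exponents of the factors of $Q$ is linear in $m$ but not sharp, and although the proof is an algorithm, we have not used it to compute $\C_3$. Also, our estimates are not uniform as $m/n\to1$. That limit contains the typical self-avoiding polygon, and the mass gap on which our argument rests is not available there.

\end{document}
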